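\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{overview*}{Overview}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
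\newcommand{\cT}{\mathcal{T}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Functoriality for $\ell^1$ and Reduced Higher Rho Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed spin manifold with positive scalar curvature. Guo, Xie, and Yu showed that the maximal higher rho invariant of the Dirac operator is functorial under maps between Galois covers of $N$. We prove, by domination of the heat operator, that this invariant always lifts to the $\ell^1$-completion, and that the lift is functorial under arbitrary group homomorphisms. Such a lift was known only when the scalar curvature is large compared with the growth of the group. We deduce functoriality of the \emph{reduced} higher rho invariant for hyperbolic groups and for discrete subgroups of semisimple Lie groups. We also obtain convergence and functoriality of Lott's delocalized eta invariants for all groups. Together with the recently announced $\ell^1$-Bass theorem, our results imply that the Cheeger--Gromov and Atiyah--Patodi--Singer rho invariants of $N$ vanish whenever $\pi_1N$ is torsion-free.
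\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec intro}

Positive scalar curvature makes the Dirac operator invertible on every cover of a closed spin manifold. The higher index then vanishes, and the way in which it vanishes is recorded by the \emph{higher rho invariant} \cite{HR,PS2,XY}. This invariant depends on a choice of completion of the group algebra. The reduced $C^*$-completion is not functorial in the group. The maximal one is, but its $K$-theory is poorly understood for groups with property (T), and the traces that define delocalized eta invariants need not extend to it. The $\ell^1$-completion is functorial, carries all of these traces, and maps to the other two. The difficulty is that invertibility on Hilbert space does not imply invertibility in $\ell^1$.

Guo, Xie, and Yu \cite[Theorem 1.1]{GXY} proved that the maximal higher rho invariant is functorial under passage from a Galois cover to a quotient. The aim of this paper is to show that the invariant and its functoriality are already present at the $\ell^1$-level, with no further hypothesis.

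To be precise, let $N$ be a closed spin manifold of dimension $n$, and let $M_1\to N$ be a cover with deck group $\Gamma_1$. Any homomorphism $\varphi\colon\Gamma_1\to\Gamma_2$ of countable groups gives a $\Gamma_2$-cover $M_2=\Gamma_2\times_{\Gamma_1}M_1$. For $\nu\in\{\ell^1,\max,\red\}$, write $\cS^\nu_n(M_j)$ for the $K$-theory of the obstruction algebra of $M_j$ in the completion $\nu$ (see section \ref{sec prelim}). There are comparison maps $\cS_n^{\ell^1}\to\cS_n^{\max}\to\cS_n^{\red}$, and for $\nu=\ell^1$ or $\max$ there is a folding map $\Psi_*\colon\cS^\nu_n(M_1)\to\cS^\nu_n(M_2)$. Our main result is:

\begin{theorem}
\label{thm main}
Let $N$ be a closed spin Riemannian manifold with positive scalar curvature. Let $\varphi\colon\Gamma_1\to\Gamma_2$ be any homomorphism, and let $D_j$ be the Dirac operator on $M_j$. Then $D_j/|D_j|$ is $\ell^1$-summable over $\Gamma_j$, and $D_j$ has an $\ell^1$-higher rho invariant $\rho_{\ell^1}(D_j)\in\cS_n^{\ell^1}(M_j)$ which maps to $\rho_{\max}(D_j)$ and to $\rho_{\red}(D_j)$. Moreover,
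$$\Psi_*(\rho_{\ell^1}(D_1))=\rho_{\ell^1}(D_2)\in\cS_n^{\ell^1}(M_2).$$
\end{theorem}

Taking $\varphi$ surjective and passing to the maximal completion recovers \cite[Theorem 1.1]{GXY}. The $\ell^1$-higher rho invariant was introduced by Wang, Xie, and Yu \cite{WXY2} under the assumption that the scalar curvature exceeds $16K_\Gamma^2/\tau^2$. Here $K_\Gamma$ is the exponential growth rate of the group, and $\tau$ compares word length with distance. Theorem \ref{thm main} removes this assumption.

The estimates of \cite{WXY2} bound an operator one group element at a time, and so lose a factor for the growth of the group. We instead dominate the spinor heat kernel by the scalar heat kernel, whose total mass is at most one on every cover. This domination is due to Hess, Schrader, and Uhlenbrock \cite{HSU}. The work closest in spirit is that of Ma, Wang, Xie, Yu, and Zhu \cite{MWXYZ1}, who use heat kernel estimates to bound simplicial norms under positive scalar curvature. The vanishing of the primary $\ell^1$-index, asked for in \cite[Question 1.1]{WXY2}, follows from Theorem \ref{thm main}. It also follows from the recent topological vanishing theorem \cite[Theorem 1.3]{MWXYZ2}; our concern here is the secondary invariant.

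One would most like to have functoriality for the reduced invariant. When $\ker\varphi$ is non-amenable there is no folding map between the reduced algebras, but Theorem \ref{thm main} allows us to construct one in $K$-theory. Let $\cR(M_1)$ be the image of $\cS_n^{\ell^1}(M_1)$ in $\cS_n^{\red}(M_1)$. By Theorem \ref{thm main}, it contains the reduced higher rho invariant of every positive scalar curvature metric on $N$.

\begin{theorem}
\label{thm reduced}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Suppose that $K_{n+1}(\ell^1\Gamma_1)\to K_{n+1}(C^*_{\red}\Gamma_1)$ is injective. Then there is a homomorphism $\cR(M_1)\to\cS_n^{\max}(M_2)$ taking $\rho_{\red}(D_1)$ to $\rho_{\max}(D_2)$ for every positive scalar curvature metric. In particular, $\rho_{\red}(D_1)$ determines $\rho_{\red}(D_2)$. If $K_*(\ell^1\Gamma_1)\to K_*(C^*_{\red}\Gamma_1)$ is bijective, then $\cR(M_1)=\cS_n^{\red}(M_1)$.
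\item Suppose instead that $\Gamma_1$ is torsion-free and that $C^*_{\red}\Gamma_2$ satisfies the universal coefficient theorem. Then there is a homomorphism $\cR(M_1)\to\cS_n^{\red}(M_2)\otimes\Q$ taking $\rho_{\red}(D_1)$ to $\rho_{\red}(D_2)\otimes1$ for every positive scalar curvature metric.
\item The hypothesis in \textup{(i)} cannot be dropped. There are a Galois cover of a closed spin $5$-manifold and two positive scalar curvature metrics on that manifold whose reduced higher rho invariants are equal and whose maximal ones are not.
\end{enumerate}
\end{theorem}

The hypothesis in (i) holds whenever the Bost assembly map is surjective and the Baum--Connes assembly map is injective. By \cite{Kasparov,Lafforgue,MY}, it therefore holds for all discrete subgroups of connected linear semisimple Lie groups, such as $\mathrm{SL}_k(\Z)$, and bijectivity holds for all hyperbolic groups. The condition on $\Gamma_2$ in (ii) holds for all a-T-menable groups \cite{Tu}.

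We next turn to numerical invariants. For $n$ odd, Lott \cite{Lott} attached to each non-trivial conjugacy class $C$ a \emph{delocalized eta invariant} $\eta_C$. The defining integral was known to converge for large scalar curvature, for classes of subexponential growth, and for special groups such as hyperbolic groups; see \cite{CWXY} and \cite[section 3]{WXY1}.

\begin{theorem}
\label{thm eta}
In the setting of Theorem \ref{thm main}, with $n$ odd, the integrals defining the $\eta_C(D_1)$ converge absolutely, and $\sum_{C\neq\{e\}}|\eta_C(D_1)|<\infty$. For every non-trivial conjugacy class $C'$ of $\Gamma_2$,
$$\eta_{C'}(D_2)=\sum_{\varphi(C)\subseteq C'}\eta_C(D_1).$$
\end{theorem}

\begin{theorem}
\label{thm vanishing}
In the same setting, $\eta_C(D_1)=0$ for every class $C$ of elements of infinite order, and for all but finitely many of the remaining classes. In particular, if $\Gamma_1$ is torsion-free, then the Cheeger--Gromov rho invariant vanishes, as do the Atiyah--Patodi--Singer rho invariants of all finite-dimensional unitary representations of $\Gamma_1$.
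\end{theorem}

Piazza and Schick \cite{PS1} proved the last assertion when the maximal Baum--Connes map is bijective, a condition that fails for infinite groups with property (T). The two theorems also settle, for positive scalar curvature, the approximation questions of \cite[section 3]{WXY1}; see Corollary \ref{cor approx}.

Theorems \ref{thm main}, \ref{thm reduced}(i), and \ref{thm eta} use only established results. Theorems \ref{thm reduced}(ii) and \ref{thm vanishing} use in addition the $\ell^1$-Bass theorem \cite{OAI1}, and Theorem \ref{thm reduced}(iii) uses the group constructed in \cite{OAI2}. These two sources are recent preprints. We quote their statements as Theorems \ref{thm Bass} and \ref{thm group} and do not reprove them. One question is left open: we do not know whether $\rho_{\red}(D_1)$ determines $\rho_{\red}(D_2)$ for every homomorphism $\varphi$.

\begin{overview*}
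Section \ref{sec prelim} sets up the algebras and section \ref{sec folding} the folding maps. Section \ref{sec funct calc} contains the $\ell^1$-estimates for the wave and heat operators, from which Theorem \ref{thm main} is deduced in section \ref{sec rho}. Reduced invariants are treated in section \ref{sec reduced}, and delocalized eta invariants in section \ref{sec eta}.
\end{overview*}

\section{Preliminaries}
\label{sec prelim}

This section collects the algebras, traces, and geometric data used later.

\subsection{Notation}
Groups are countable and discrete. A \emph{$\Gamma$-cover} $M\to N$ is a principal $\Gamma$-bundle, not necessarily connected. It carries the lifted metric, and the distance $d$ between different components is infinite. We write $E$ for the complex spinor bundle of $N$ and for its lifts, and $D$ for the Dirac operator on $M$. We put $\cH=L^2(N,E)$ and let $\cK$ be the compact operators on $\cH$. Positive constants denoted by $c_1,c_2,\dots$ may change from one statement to the next.

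Fix a relatively compact Borel fundamental domain $\cF\subseteq M$, identify $L^2(\cF,E)$ with $\cH$, and put $|\gamma|=d(\cF,\gamma\cF)$. By volume comparison, there is $a>0$ such that
\begin{equation}
\label{eq growth}
\#\{\gamma:|\gamma|\leq r\}\leq c_1e^{ar}\qquad(r\geq0).
\end{equation}

\subsection{Geometric Banach algebras}
For a bounded equivariant operator $T$ on $L^2(M,E)$, put $T_\gamma=1_\cF T\gamma 1_\cF\in\cB(\cH)$. Then $(TT')_\gamma=\sum_\alpha T_\alpha T'_{\alpha^{-1}\gamma}$. If $T$ has kernel $k(x,y)$, then $T_\gamma$ has kernel $k(x,\gamma y)$. We call $T$ \emph{$\ell^1$-summable} if
$$\|T\|_{\ell^1}:=\sum_\gamma\|T_\gamma\|<\infty.$$
These operators form a Banach algebra $\cB(M)=\ell^1(\Gamma,\cB(\cH))$. Writing $\prop$ for propagation, \eqref{eq growth} gives
\begin{equation}
\label{eq norms}
\|T\|\leq\|T\|_{\ell^1}\leq c_1e^{ar}\|T\|\qquad\text{if }\prop(T)\leq r.
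\end{equation}
The algebraic Roe algebra $\C[M]^\Gamma=\C\Gamma\odot\cK$ has the three completions
$$A_{\ell^1}(M)=\ell^1(\Gamma,\cK),\quad A_{\max}(M)=C^*_{\max}\Gamma\otimes\cK,\quad A_{\red}(M)=C^*_{\red}\Gamma\otimes\cK,$$
and $\cB(M)$ acts on each by multipliers. By continuity of $K$-theory, their $K$-groups are those of $\ell^1\Gamma$, $C^*_{\max}\Gamma$, and $C^*_{\red}\Gamma$.

\begin{definition}
Let $L_\nu$ be the algebra of bounded, uniformly continuous paths $f\colon[0,\infty)\to A_\nu(M)$ such that $f(t)\in\C[M]^\Gamma$ for large $t$ and $\prop f(t)\to0$ as $t\to\infty$. Its completion in the supremum norm is the \emph{localization algebra} $A_{L,\nu}(M)$. The kernel of evaluation at $t=0$ is the \emph{obstruction algebra} $A_{L,0,\nu}(M)$, and
$$\cS_n^\nu(M):=K_n(A_{L,0,\nu}(M)).$$
We let $\cB_L(M)$ be the completion of the bounded, uniformly continuous paths in $\cB(M)$ whose propagation tends to zero.
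\end{definition}

The algebras $A_{L,\ell^1}(M)$ and $A_{L,0,\ell^1}(M)$ are closed ideals in $\cB_L(M)$. For connected $M$, the algebra $A_{L,0,\max}(M)$ is the one denoted $C^*_{L,0,\max}(M)^\Gamma$ in \cite{GXY}. A change of metric on $N$ replaces $d$ by a bi-Lipschitz equivalent distance, and conjugates these algebras by a unitary of zero propagation lifted from $N$. We use this to identify the algebras of different metrics.

\subsection{Traces}
\label{subsec traces}
Let $\cT=\ell^1(\Gamma,\mathcal L^1(\cH))$, where $\mathcal L^1$ denotes the trace class. For a conjugacy class $C$ and $T\in\cT$, put $\tr_C(T)=\sum_{\gamma\in C}\Tr T_\gamma$. Then $\tr_C(TT')=\tr_C(T'T)$ for all $T'\in\cB(M)$. Since $\bigcup_kM_k(\ell^1\Gamma)$ is dense in $\cT$, we have $K_0(\cT)\cong K_0(\ell^1\Gamma)$, compatibly with the maps $\tr_C$.

The trace norm of a smoothing operator is bounded by finitely many derivatives of its kernel. Hence an equivariant smooth kernel $k$ with
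\begin{equation}
\label{eq smooth}
\sum_\gamma\sup_{x,y\in\cF}|\nabla^jk(x,\gamma y)|<\infty\qquad\text{for all }j
\end{equation}
defines an element $T$ of $\cT$, and $\Tr T_\gamma=\int_\cF\tr k(x,\gamma x)\,dx$. Here $\nabla^j$ differentiates in both variables. The same holds over a manifold with a cylindrical end, provided \eqref{eq smooth} remains true after $|\nabla^jk|$ is multiplied by $e^{b(s(x)+s(y))}$, where $s$ is the coordinate along the end and $b>0$.

The following statement was conjectured by Berrick, Chatterji, and Mislin \cite{BCM}.

\begin{theorem}[{\cite[Theorem 1.1]{OAI1}}]
\label{thm Bass}
Let $\Gamma$ be any discrete group and $y\in K_0(\ell^1\Gamma)$. Then $\tr_C(y)=0$ for all $C$ outside a finite set of conjugacy classes of elements of finite order.
\end{theorem}

\subsection{Geometric setup}
From now on the scalar curvature $\kappa$ of $N$ satisfies $\kappa\geq4c$ for a constant $c>0$. Given $\varphi$, $M_1$, and $M_2$ as in the introduction, let $\pi\colon M_1\to M_2$ be the map $x\mapsto[e,x]$. It is a local isometry, it satisfies $\pi(\gamma x)=\varphi(\gamma)\pi(x)$, and the $\Gamma_2$-translates of its image cover $M_2$. We use $\cF_2=\pi(\cF_1)$ as the fundamental domain in $M_2$.

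\section{Folding maps}
\label{sec folding}

We now define the folding map on $\ell^1$-summable operators. For $T\in\cB(M_1)$ and $\delta\in\Gamma_2$, set
$$\Psi(T)_\delta=\sum_{\varphi(\gamma)=\delta}T_\gamma.$$
This gives a contractive unital homomorphism $\Psi\colon\cB(M_1)\to\cB(M_2)$. It takes $A_{\ell^1}(M_1)$ to $A_{\ell^1}(M_2)$, and this restriction extends to the maximal completions. The next lemma adapts \cite[sections 3 and 5]{GXY}. Its first part shows that, for surjective $\varphi$, our $\Psi$ extends the folding map used there.

\begin{lemma}
\label{lem folding}
Let $T\in\cB(M_1)$ have finite propagation, so that it acts on locally square-integrable sections.
\begin{enumerate}[\upshape(i)]
\item We have $\pi^*(\Psi(T)u)=T(\pi^*u)$ for all $u\in C_c^\infty(M_2,E)$, and this identity determines the equivariant operator $\Psi(T)$.
\item $\prop\Psi(T)\leq\prop T$.
\item $\Psi(e^{i\xi D_1})=e^{i\xi D_2}$ for all $\xi\in\R$.
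\end{enumerate}
\end{lemma}

\begin{proof}
For a section $u$, write $u_\alpha=(\alpha^{-1}u)|_\cF$. Then $(Tu)_\alpha=\sum_\gamma T_\gamma u_{\alpha\gamma}$ and $(\pi^*u)_\alpha=u_{\varphi(\alpha)}$. Therefore
$$(T\pi^*u)_\alpha=\sum_\gamma T_\gamma u_{\varphi(\alpha)\varphi(\gamma)}=(\Psi(T)u)_{\varphi(\alpha)}.$$
This proves (i), since the translates of $\pi(M_1)$ cover $M_2$. Part (ii) follows from (i) because $d(x,\supp\pi^*u)\geq d(\pi x,\supp u)$.

The operator $e^{i\xi D_1}$ has propagation at most $|\xi|$. The sections $\pi^*e^{i\xi D_2}u$ and $e^{i\xi D_1}\pi^*u$ both solve $\partial_\xi v=iD_1v$ with initial value $\pi^*u$. They agree by local uniqueness for symmetric hyperbolic systems, so (iii) follows from (i).
\end{proof}

By (ii), applying $\Psi$ pointwise gives a homomorphism $\cB_L(M_1)\to\cB_L(M_2)$. It also gives the maps $\Psi_*\colon\cS_n^\nu(M_1)\to\cS_n^\nu(M_2)$ for $\nu=\ell^1$ and $\max$, which commute with the comparison maps.

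\section{Functional calculus and the heat operator}
\label{sec funct calc}

Two estimates are needed. The wave operator controls functions of $D$ at short range, and the heat operator controls them at long range. Only the second estimate uses positive scalar curvature.

\subsection{Functional calculus in $\cB(M)$}
Put $|f|_b=\int|\widehat f(\xi)|e^{b|\xi|}d\xi$, and let $\cE$ be the space of Schwartz functions with $|f|_b<\infty$ for all $b$. Note that $|f(\cdot/t)|_b=|f|_{b/t}$. We use the normalizing function
$$\chi(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du=\frac2\pi\int_0^\infty e^{-\xi^2/4}\,\frac{\sin\xi x}{\xi}\,d\xi.$$
Fix a smooth function $\beta$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Let $\chi^R$ be obtained by inserting the factor $\beta(\xi/R)$ in the last integral, and put $g^R=\chi-\chi^R$. Then $g^R$ and $x(g^R)'$ lie in $\cE$, and $|g^R|_a\to0$ as $R\to\infty$. The function $\chi^R$ is bounded, and $\prop\chi^R(D/t)\leq R/t$.

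\begin{lemma}
\label{lem calculus}
If $f\in\cE$, then $\|f(D)\|_{\ell^1}\leq c_1|f|_a$ and $\Psi(f(D_1))=f(D_2)$. For $t>0$, we have $\chi(D/t)\in\cB(M)$ and $\Psi(\chi(D_1/t))=\chi(D_2/t)$.
\end{lemma}

\begin{proof}
By Fourier inversion, $f(D)_\gamma=\frac1{2\pi}\int\widehat f(\xi)(e^{i\xi D})_\gamma\,d\xi$ weakly. By \eqref{eq norms}, $\|e^{i\xi D}\|_{\ell^1}\leq c_1e^{a|\xi|}$. The first two claims follow from Fubini's theorem and Lemma \ref{lem folding}(iii).

It remains to treat $\chi^1(D/t)$, which lies in $\cB(M)$ by \eqref{eq norms}. When applied to a smooth section, the integral defining it converges locally in $L^2$. Since $\pi^*$ intertwines the wave operators, $\pi^*\chi^1(D_2/t)u=\chi^1(D_1/t)\pi^*u$ for $u\in C_c^\infty(M_2,E)$. Lemma \ref{lem folding}(i) now applies.
\end{proof}

\subsection{The heat operator}
Let $k_t$ be the kernel of $e^{-tD^2}$ and $p_t$ the scalar heat kernel of $M$. Finite propagation speed and local elliptic estimates \cite{CGT} give, for each $j$, an exponent $m$ such that
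\begin{equation}
\label{eq gauss}
|\nabla^jk_t(x,y)|\leq c_1t^{-m}e^{-d(x,y)^2/8t}\qquad(0<t\leq1).
\end{equation}
By the Lichnerowicz formula, $D^2=\nabla^*\nabla+\kappa/4$. Kato's inequality then shows that the pointwise norm of a solution of the spinor heat equation is a subsolution of the scalar heat equation with potential $c$. The resulting domination theorem (\cite{HSU}; see \cite[chapter VII]{Guneysu} for non-compact manifolds) reads
\begin{equation}
\label{eq domination}
|k_t(x,y)|\leq e^{-ct}p_t(x,y),\qquad\int_Mp_t(x,y)\,dy\leq1\qquad(t>0).
\end{equation}

\begin{proposition}
\label{prop heat}
For each $j$ there is a constant $c_1$ such that, for all $t\geq1$,
$$\sum_{\gamma\in\Gamma}\sup_{x,y\in\cF}|\nabla^jk_t(x,\gamma y)|\leq c_1e^{-ct}.$$
In particular, $\|De^{-tD^2}\|_{\ell^1}\leq c_2e^{-ct}$ for $t\geq1$.
\end{proposition}

\begin{proof}
Define
$$m(z)=\sup_{x\in\cF}\max_{i\leq j}|\nabla_x^ik_{1/4}(x,z)|.$$
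The function $w\mapsto\sum_\gamma m(\gamma^{-1}w)$ is $\Gamma$-invariant. By \eqref{eq gauss} and \eqref{eq growth}, it is bounded on $\cF$, and hence everywhere, by a constant $m_0$. Integrating over $\cF$ gives $\int_Mm\leq m_0\operatorname{vol}(N)$.

Write $e^{-tD^2}=e^{-D^2/4}e^{-(t-1/2)D^2}e^{-D^2/4}$, so that all derivatives fall on the two outer factors. By equivariance and symmetry of $k_{1/4}$, and by \eqref{eq domination} for the middle factor,
$$\sup_{x,y\in\cF}|\nabla^jk_t(x,\gamma y)|\leq c_3e^{-ct}\iint m(z)\,p_{t-1/2}(z,w)\,m(\gamma^{-1}w)\,dw\,dz.$$
Now sum over $\gamma$, integrate over $w$, and finally integrate over $z$. The result is at most $c_3m_0^2\operatorname{vol}(N)e^{-ct}$.
\end{proof}

\section{Functoriality for the $\ell^1$-higher rho invariant}
\label{sec rho}

\subsection{Higher rho invariant}
Set $X(t)=\chi(D/t)$ for $t>0$, and $X(0)=D/|D|$.

\begin{proposition}
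\label{prop path}
The path $X$ lies in $\cB_L(M)$, and $X^2-1\in A_{L,0,\ell^1}(M)$.
\end{proposition}

\begin{proof}
For $0\leq t\leq1$, the spectral theorem gives
$$X(t)=\chi(D)+\frac2{\sqrt\pi}\int_1^{1/t}De^{-u^2D^2}\,du.$$
By Proposition \ref{prop heat}, the integral converges in $\cB(M)$, also when $t=0$. So $X\colon[0,1]\to\cB(M)$ is continuous.

For $t\geq1$, the decomposition $\chi=\chi^1+g^1$, together with \eqref{eq norms} and Lemma \ref{lem calculus}, shows that $\|X(t)\|_{\ell^1}$ is bounded. If $f=\chi$ or $f=g^R$, then $xf'\in\cE$ and $\frac{d}{dt}f(x/t)=-t^{-1}(xf')(x/t)$. By Lemma \ref{lem calculus}, $t\mapsto f(D/t)$ is therefore Lipschitz in $\cB(M)$ on $[1,\infty)$.

Let $\omega\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $X_R(t)=X(t)-\omega(t)g^R(D/t)$. This path is bounded and uniformly continuous, and for $t\geq2$ it equals $\chi^R(D/t)$, which has propagation at most $R/t$. Since
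$$\sup_t\|X(t)-X_R(t)\|_{\ell^1}\leq c_1|g^R|_a\longrightarrow0\qquad(R\to\infty),$$
we have $X\in\cB_L(M)$.

Each $X_R(t)^2-1$ has the form $f(D)$ with $f\in C_0(\R)$, so its coefficients are compact by Rellich's lemma. Hence $X_R^2-1\in L_{\ell^1}$. Let $R\to\infty$ and note that $X(0)^2=1$.
\end{proof}

For operators $U$ and $V$, put $S_0=1-VU$ and $S_1=1-UV$. The usual index idempotent is
\begin{equation}
\label{eq idempotent}
P(U,V)=\begin{pmatrix}S_0^2&S_0(1+S_0)V\\ S_1U&1-S_1^2\end{pmatrix},\qquad\text{and we put }e_1=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}

\begin{definition}
\label{def rho}
The \emph{$\ell^1$-higher rho invariant} $\rho_{\ell^1}(D)\in\cS_n^{\ell^1}(M)$ is the class $[e^{\pi i(X+1)}]$ if $n$ is odd. If $n$ is even, it is $[P(X^+,X^-)]-[e_1]$, where $X^\pm$ are the components of $X$ with respect to the grading of $E$.
\end{definition}

This makes sense by Proposition \ref{prop path}. Indeed, $e^{\pi i(X+1)}-1=(X^2-1)h(X)$ for an entire function $h$, and $P(X^+,X^-)-e_1$ lies in the ideal generated by the components of $X^2-1$. In the even case we adjoin the two grading projections to the obstruction algebra. The resulting extension splits, so the difference class lies in the $K$-theory of the ideal.

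\subsection{Functoriality}

\begin{proof}[Proof of Theorem \ref{thm main}]
Summability of $D/|D|$ and existence of $\rho_{\ell^1}(D)$ were established above.

The invariants $\rho_{\max}(D)$ and $\rho_{\red}(D)$ are given by the same index formulas, with $X$ formed in the maximal or reduced functional calculus. The choice of the path of normalizing functions does not matter, by a linear homotopy. The classical wave operator, viewed as a multiplier of $A_{\max}(M)$, is the wave operator of the maximal functional calculus \cite[section 4]{GXY}. By Fourier inversion, $X(t)\in\cB(M)$ therefore maps to its maximal counterpart for $t>0$, and by continuity it does so for $t=0$. Thus $\rho_{\ell^1}(D)$ maps to $\rho_{\max}(D)$, and hence to $\rho_{\red}(D)$.

Let $X_j$ be the path associated to $D_j$. By Lemma \ref{lem calculus}, $\Psi(X_1(t))=X_2(t)$ for $t>0$. Both paths are continuous at $t=0$ in the $\ell^1$-norm, so $\Psi(X_1)=X_2$. Since $\Psi$ is a continuous unital homomorphism preserving the grading, it takes the representative of $\rho_{\ell^1}(D_1)$ in Definition \ref{def rho} to that of $\rho_{\ell^1}(D_2)$.
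\end{proof}

\section{Functoriality for the reduced higher rho invariant}
\label{sec reduced}

\subsection{Comparison of completions}
For each $\nu$, evaluation at $t=0$ gives an exact sequence
\begin{equation}
\label{eq sequence}
K_{n+1}(A_{L,\nu})\xrightarrow{\ev_*}K_{n+1}(A_\nu)\xrightarrow{\ \partial\ }\cS_n^\nu(M)\to K_n(A_{L,\nu})\xrightarrow{\ev_*}K_n(A_\nu).
\end{equation}
Write $j\colon K_*(\ell^1\Gamma)\to K_*(C^*_{\red}\Gamma)$ and $\iota\colon\cS_n^{\ell^1}(M)\to\cS_n^{\red}(M)$ for the comparison maps.

\begin{lemma}
\label{lem comparison}
The map $K_*(A_{L,\ell^1})\to K_*(A_{L,\nu})$ is an isomorphism for each $\nu$. Every element of $\ker\iota$ has the form $\partial y$ with $y\in K_{n+1}(\ell^1\Gamma)$ and $j(y)=0$. If $j$ is bijective, then so is $\iota$.
\end{lemma}

\begin{proof}
The ideal $I_\nu=C_0([0,\infty),A_\nu)$ of $A_{L,\nu}$ is contractible, and the norm on $A_{L,\nu}/I_\nu$ is $\limsup_{t\to\infty}\|f(t)\|_\nu$. By \eqref{eq norms}, the three norms are equivalent on operators of propagation at most $1$. So $A_{L,\ell^1}/I_{\ell^1}\to A_{L,\nu}/I_\nu$ is bounded below. It has dense range, because a path in $L_\nu$ lies in $L_{\ell^1}$ once it is cut off to large $t$. It is therefore an isomorphism of Banach algebras, which proves the first claim.

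Suppose $\iota(x)=0$. By the first claim, $x$ maps to zero in $K_n(A_{L,\ell^1})$, so $x=\partial y'$ for some $y'$. Then $\partial j(y')=0$, so $j(y')=j(\ev_*z)$ for some $z\in K_{n+1}(A_{L,\ell^1})$. Take $y=y'-\ev_*z$. The last claim is the five lemma.
\end{proof}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem \ref{thm reduced}\textup{(i)}]
By Lemma \ref{lem comparison}, $\iota$ is an isomorphism of $\cS_n^{\ell^1}(M_1)$ onto $\cR(M_1)$, and it is onto $\cS_n^{\red}(M_1)$ if $j$ is bijective. By Theorem \ref{thm main}, the composition
$$\cR(M_1)\xrightarrow{\iota^{-1}}\cS_n^{\ell^1}(M_1)\xrightarrow{\Psi_*}\cS_n^{\ell^1}(M_2)\longrightarrow\cS_n^{\max}(M_2)$$
has the required property.
\end{proof}

For part (ii) we need the next lemma. The use of Fell's absorption principle to obtain functoriality after applying the canonical trace is in the spirit of Antonini, Azzali, and Skandalis \cite{AAS}.

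\begin{lemma}
\label{lem Fell}
Suppose that $\Gamma_1$ is torsion-free and that $B=C^*_{\red}\Gamma_2$ satisfies the universal coefficient theorem. If $y\in K_i(\ell^1\Gamma_1)$ and $j(y)=0$, then $\varphi_*y\in K_i(B)$ is a torsion element.
\end{lemma}

\begin{proof}
For a separable $C^*$-algebra $B'$, consider the natural maps
$$K_*(B')\xleftarrow{\ \varepsilon\ }K_*(\ell^1(\Gamma_1,B'))\xrightarrow{\ j\ }K_*(C^*_{\red}\Gamma_1\otimes_{\min}B'),$$
where $\varepsilon$ is induced by summation over $\Gamma_1$. The three functors of $B'$ are homotopy invariant, stable, and split exact. By Higson's theorem \cite{Higson}, they factor through $KK$-theory, and $\varepsilon$ and $j$ commute with the action of $KK$-classes.

Let $\Delta\colon\ell^1\Gamma_1\to\ell^1(\Gamma_1,B)$ be the homomorphism $\gamma\mapsto\varphi(\gamma)\gamma$, and put $w=\Delta_*y$. Then $\varepsilon(w)=\varphi_*y$. By Fell's absorption principle, $\Delta$ extends to a map $C^*_{\red}\Gamma_1\to C^*_{\red}\Gamma_1\otimes_{\min}B$, so $j(w)=0$. If $i=1$, we use the boundary maps of the cone extension to replace $B$ by its suspension. We may thus assume that $w$ has degree zero.

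Suppose that $\varepsilon(w)$ is not torsion. Let $\cQ$ be the universal UHF algebra, so that $K_0(\cQ)=\Q$. The universal coefficient theorem provides $z\in KK(B,\cQ)$ with $z_*\varepsilon(w)\neq0$. The element
$$w'=z_*w\in K_0(\ell^1(\Gamma_1,\cQ))=K_0(\ell^1\Gamma_1)\otimes\Q$$
then satisfies $\varepsilon(w')\neq0$ and $j(w')=0$. The second condition implies $\tr_{\{e\}}(w')=0$, since the canonical trace is continuous on $C^*_{\red}\Gamma_1$. But $\varepsilon(w')=\sum_C\tr_C(w')=\tr_{\{e\}}(w')$ by Theorem \ref{thm Bass}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduced}\textup{(ii)}]
By Lemma \ref{lem comparison}, an element of $\ker\iota$ is $\partial y$ with $j(y)=0$. The image of $\Psi_*\partial y$ in $\cS_n^{\red}(M_2)$ is $\partial(\varphi_*y)$, which is torsion by Lemma \ref{lem Fell}. So the map $\cS_n^{\ell^1}(M_1)\to\cS_n^{\red}(M_2)\otimes\Q$ induced by $\Psi_*$ factors through $\cR(M_1)$. Now apply Theorem \ref{thm main}.
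\end{proof}

\subsection{A counterexample}
We use the following two results.

\begin{theorem}[\cite{OAI2}; see also {\cite[section 9.4.2]{YX}}]
\label{thm group}
There are a finitely generated torsion-free group $G$, an embedding $\Z^2\to G$, and a class $\sigma\in H^2(BG;\Q)$ that pairs non-trivially with the torus $T^2=B\Z^2$, such that the Bott class of $C^*\Z^2$ maps to zero in $K_0(C^*_{\red}G)$.
\end{theorem}

\begin{theorem}[Hanke--Schick \cite{HS}]
\label{thm HS}
Let $x\in K_0(B\Gamma)$. If the Chern character of $x$ pairs non-trivially with a product of rational cohomology classes of degree at most two, then the image of $x$ in $K_0(C^*_{\max}\Gamma)$ is non-zero.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm reduced}\textup{(iii)}]
Let $\Gamma=G\times\Z^4$, and let $Z=T^2\times T^4\to B\Gamma$ be the evident map. The higher index of $T^2$ is, up to sign, the Bott class. So $\Ind_{\red}Z=0$ in $K_0(C^*_{\red}\Gamma)$ by the product formula.

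Extend $\Z^6\to\Gamma$ to a surjection $\Pi=\Z^6*F\to\Gamma$, where $F$ is a finitely generated free group. Surgery on circles in a connected sum of copies of $S^1\times S^4$ yields a closed spin $5$-manifold $N$ with $\pi_1N=\Pi$ and a positive scalar curvature metric $g_0$ \cite{GL}. Let $M$ be the $\Gamma$-cover of $N$.

Interior surgeries over $B\Pi$ turn $(N\times[0,1])\sqcup Z$ into a spin bordism $W$ for which the inclusion of $N\times\{1\}$ is $2$-connected. By \cite{GL,Gajer}, $g_0$ extends to a positive scalar curvature metric on $W$ that is a product near the boundary. Let $g_1$ be its restriction to $N\times\{1\}$. By bordism invariance, the higher index of $N\times[0,1]$ with boundary metrics $g_0$ and $g_1$ is $-\Ind_\nu Z$, for $\nu=\max$ and $\nu=\red$. The delocalized Atiyah--Patodi--Singer theorem \cite{PS2,XY}, whose proof applies to both $C^*$-completions, identifies the image of this index under $\partial$ with the difference of the rho invariants:
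$$\rho_\nu(g_1)-\rho_\nu(g_0)=\pm\,\partial(\Ind_\nu Z)\in\cS_5^\nu(M).$$
In particular, $\rho_{\red}(g_1)=\rho_{\red}(g_0)$.

Suppose that the maximal invariants were also equal. We have $K_0(A_{L,\max}(M))\cong K_0(N)$, and under this isomorphism $\ev_*$ is the assembly map \cite{WY}. By \eqref{eq sequence}, there would be $v\in K_0(N)$ such that $[Z]-v\in K_0(B\Gamma)$ has zero image in $K_0(C^*_{\max}\Gamma)$. Consider the product of $\sigma$ with the four generators of $H^1(T^4)$. It pairs non-trivially with $[Z]$. It pairs trivially with $v$, because it has degree $6>\dim N$. This contradicts Theorem \ref{thm HS}.
\end{proof}

\section{Functoriality for delocalized eta invariants}
\label{sec eta}

Throughout this section $n$ is odd.

\subsection{Convergence and functoriality}
By \eqref{eq gauss} and Proposition \ref{prop heat}, $De^{-tD^2}\in\cT$ for every $t>0$. Put
$$\theta_\gamma(t)=\Tr\,(De^{-tD^2})_\gamma=\int_\cF\tr\,(Dk_t)(x,\gamma x)\,dx.$$
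For $C\neq\{e\}$, Lott's invariant is
$$\eta_C(D)=\frac1{\sqrt\pi}\int_0^\infty\sum_{\gamma\in C}\theta_\gamma(t)\,\frac{dt}{\sqrt t}.$$

\begin{proof}[Proof of Theorem \ref{thm eta}]
For $t\geq1$, Proposition \ref{prop heat} gives $\sum_\gamma|\theta_\gamma(t)|\leq c_1e^{-ct}$. For $\gamma\neq e$ and $x\in\cF$, we have $d(x,\gamma x)\geq\max(r_0,|\gamma|)$, where $r_0$ is the injectivity radius of $N$. So for $t\leq1$, \eqref{eq gauss} gives
$$\sum_{\gamma\neq e}|\theta_\gamma(t)|\leq c_2t^{-m}e^{-r_0^2/16t}\sum_\gamma e^{-|\gamma|^2/16},$$
and the last sum is finite by \eqref{eq growth}. Hence
$$\int_0^\infty\sum_{\gamma\neq e}|\theta_\gamma(t)|\,\frac{dt}{\sqrt t}<\infty,$$
which proves the convergence statements. By Lemma \ref{lem calculus}, $\Psi(D_1e^{-tD_1^2})=D_2e^{-tD_2^2}$, so
\begin{equation}
\label{eq theta}
\theta^{M_2}_\delta(t)=\sum_{\varphi(\gamma)=\delta}\theta^{M_1}_\gamma(t).
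\end{equation}
Sum over $\delta\in C'$ and integrate.
\end{proof}

Taking $\Gamma_2$ trivial in \eqref{eq theta} expresses the Cheeger--Gromov rho invariant as
\begin{equation}
\label{eq CG}
\eta_{(2)}(D)-\eta(D_N)=-\sum_{C\neq\{e\}}\eta_C(D),
\end{equation}
where $\eta_{(2)}$ is the $L^2$-eta invariant and $D_N$ is the Dirac operator on $N$. If $\alpha$ is a finite-dimensional unitary representation of $\Gamma$, the twisted operator $D_{N,\alpha}$ has heat kernel $\sum_\gamma k_t(x,\gamma y)\otimes\alpha(\gamma)$. So its Atiyah--Patodi--Singer rho invariant is
\begin{equation}
\label{eq APS}
\eta(D_{N,\alpha})-\dim\alpha\cdot\eta(D_N)=\sum_{C\neq\{e\}}(\tr\alpha(C)-\dim\alpha)\,\eta_C(D).
\end{equation}

\subsection{An index formula}
The next proposition was proved for large scalar curvature in \cite{WXY2}. Our parametrix follows the familiar pattern of gluing a local parametrix to the exact inverse on the cylinder, as in \cite{HWW}.

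\begin{proposition}
\label{prop index}
Suppose that $N$ bounds a compact spin manifold $W$ over which the $\Gamma$-cover extends. Then there is $y\in K_0(\ell^1\Gamma)$ such that $\tr_C(y)=\frac12\eta_C(D)$ for all $C\neq\{e\}$.
\end{proposition}

\begin{proof}
Give $\widehat W=W\cup(N\times[0,\infty))$ a metric that is a product on $N\times[0,\infty)$. We use a fundamental domain in its cover that equals $\cF\times[0,\infty)$ over the end, and we form $\cT$ and $\ell^1$-summable operators with respect to it. Let $\cD$ be the Dirac operator on this cover and $\cD_0$ the one on $M\times\R$. We choose conventions so that $\cD_0^\pm=\pm\partial_s+D$; the opposite choice only replaces $y$ by $-y$.

Let $\epsilon>0$ be such that $2\epsilon$ is less than $\frac12$ and less than the injectivity radius of $\widehat W$. Let $h$ be an even Schwartz function with $h(0)=1$ and $\supp\widehat h\subseteq[-\epsilon,\epsilon]$. Put $f=h^2$ and $q(x)=(1-f(x))/x$. Then $f(\cD)$ and $q(\cD)$ have propagation at most $2\epsilon$. Define
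$$G=\cD_0^{-1}-q(\cD_0)=\int_0^\infty\cD_0h(\cD_0)\,e^{-t\cD_0^2}\,h(\cD_0)\,dt.$$

We first claim that, with $b=\sqrt{c/2}$ and for all $j$,
\begin{equation}
\label{eq cylinder}
\sum_\gamma\ \sup_{x,y\in\cF;\ s,s'\in\R}e^{b|s-s'|}\big|\nabla^jG((x,s),(\gamma y,s'))\big|<\infty.
\end{equation}
The outer factors in the integrand have propagation at most $\epsilon$, and their kernels are bounded together with all derivatives. The middle factor has kernel $k_t\cdot(4\pi t)^{-1/2}e^{-(s-s')^2/4t}$. The mass of this Gaussian on an interval of length $2\epsilon$, at distance at least $|s-s'|-2\epsilon$ from its center, is at most $c_1e^{b^2t-b|s-s'|}$. By \eqref{eq domination}, the term indexed by $\gamma$ in \eqref{eq cylinder} is therefore at most
$$c_2\int_0^\infty e^{-ct/2}\int_{\cF'}\int_{\gamma\cF'}p_t(z,w)\,dw\,dz\,dt,$$
where $\cF'$ is the $\epsilon$-neighborhood of $\cF$. The sets $\gamma\cF'$ have bounded overlap and $p_t$ has mass at most one, so the claim follows.

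Let $\psi(s)$ be smooth, equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$. Let $Q$ be the part of $q(\cD)+\psi G\psi$ that maps negative spinors to positive spinors. It is $\ell^1$-summable, by \eqref{eq cylinder} and Schur's test. With $K=f(\cD)-\psi f(\cD_0)\psi$, we compute, on the appropriate graded pieces,
$$S_0:=1-Q\cD^+=K+\psi G\psi',\qquad S_1:=1-\cD^+Q=K-\psi'G\psi.$$
By finite propagation, the kernel of $K$ is smooth and is supported where both variables have $s\leq3$. It vanishes at $(x,\gamma x)$ for $\gamma\neq e$. Since $\psi'$ has compact support, \eqref{eq cylinder} and subsection \ref{subsec traces} show that $S_0$, $S_1$, and $R:=S_1\cD^+=\cD^+S_0$ lie in $\cT$. Thus \eqref{eq idempotent} defines a class
$$y=[P(\cD^+,Q)]-[e_1]\in K_0(\cT)\cong K_0(\ell^1\Gamma).$$

We have $QR=S_0-S_0^2$ and $RQ=S_1-S_1^2$, and these two operators have the same traces. So for $C\neq\{e\}$,
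\begin{align*}
\tr_C(y)&=\tr_C(S_0^2)-\tr_C(S_1^2)=\tr_C(S_0)-\tr_C(S_1)\\
&=2\int_\R\psi\psi'\,ds\cdot\sum_{\gamma\in C}\int_\cF\tr G((x,0),(\gamma x,0))\,dx,
\end{align*}
where we used translation invariance of $G$. Here $2\int\psi\psi'\,ds=1$.

For $\gamma\neq e$, the kernel of $q(\cD_0)$ vanishes near $((x,0),(\gamma x,0))$. At this point $G$ therefore has the same kernel as
$$(\cD_0^+)^{-1}=\int_0^\infty(-\partial_s+D)e^{-t\cD_0^2}\,dt.$$
This integral of kernels converges locally uniformly off the diagonal, by \eqref{eq gauss} and Proposition \ref{prop heat}. The term containing $\partial_s$ vanishes at $s=s'$. It follows that
$$\tr_C(y)=\sum_{\gamma\in C}\int_0^\infty\theta_\gamma(t)\,\frac{dt}{\sqrt{4\pi t}}=\frac12\eta_C(D).\qedhere$$
\end{proof}

\subsection{Vanishing}
To apply Proposition \ref{prop index} to a manifold that does not bound, we enlarge the group. Acyclic overgroups are used for similar purposes in \cite{Weinberger,BCM}.

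\begin{lemma}
\label{lem acyclic}
Every countable group $\Gamma$ embeds in a countable acyclic group $\Lambda$ in such a way that non-conjugate elements of $\Gamma$ remain non-conjugate in $\Lambda$.
\end{lemma}

\begin{proof}
Let $m(\Gamma)$ be the HNN extension of $\Gamma\times\Gamma$ with two stable letters, which conjugate $(\gamma,e)$ to $(e,\gamma)$ and to $(\gamma,\gamma)$ respectively. Embed $\Gamma$ as $\Gamma\times\{e\}$. This is the mitosis of Baumslag, Dyer, and Heller. The union $\Lambda$ of the iterates $m^k(\Gamma)$ is mitotic, and hence acyclic \cite{BDH}.

It suffices to show that $\Gamma\to m(\Gamma)$ is injective on conjugacy classes. By Britton's lemma, two elements of $\Gamma\times\Gamma$ that are conjugate in $m(\Gamma)$ are joined by a chain of conjugations in $\Gamma\times\Gamma$ and of the defining identifications. Assign to $(\gamma,\gamma')$ the conjugacy class of $\gamma$ in $\Gamma$ if $\gamma\neq e$, and that of $\gamma'$ otherwise. This assignment is constant along such a chain.
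\end{proof}

\begin{proof}[Proof of Theorem \ref{thm vanishing}]
Embed $\Gamma_1$ in $\Lambda$ as in Lemma \ref{lem acyclic}, and let $D_\Lambda$ be the Dirac operator on the induced $\Lambda$-cover. For a non-trivial class $C$ of $\Gamma_1$, let $C'$ be the class of $\Lambda$ containing it. The map $C\mapsto C'$ is injective, so $\eta_{C'}(D_\Lambda)=\eta_C(D_1)$ by Theorem \ref{thm eta}.

Since $\Lambda$ is acyclic, $\Omega_n^{\mathrm{spin}}(B\Lambda)=\Omega_n^{\mathrm{spin}}$, and this group is finite because $n$ is odd. So for some $k\geq1$, the disjoint union of $k$ copies of $N$ bounds over $B\Lambda$. Proposition \ref{prop index} gives $y\in K_0(\ell^1\Lambda)$ with $\tr_{C'}(y)=\frac k2\eta_C(D_1)$ for every $C\neq\{e\}$. The first assertion now follows from Theorem \ref{thm Bass}. The second follows from \eqref{eq CG} and \eqref{eq APS}.
\end{proof}

Finally, let $\varphi_i\colon\Gamma\to\Gamma_i$ be a sequence of homomorphisms, for instance onto finite quotients. Following \cite{WXY1}, we say that it \emph{distinguishes} a class $C\neq\{e\}$ if, for each $\gamma\notin C$, the element $\varphi_i(\gamma)$ is not conjugate to an element of $\varphi_i(C)$ once $i$ is large. Let $C_i$ be the class containing $\varphi_i(C)$, and let $D_i$ be the Dirac operator on the induced $\Gamma_i$-cover.

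\begin{corollary}
\label{cor approx}
If the sequence $(\varphi_i)$ distinguishes $C$, then $\eta_{C_i}(D_i)\to\eta_C(D)$. In fact, $\eta_{C_i}(D_i)=\eta_C(D)$ for all large $i$.
\end{corollary}

\begin{proof}
For large $i$ the class $C_i$ is non-trivial. By Theorem \ref{thm eta}, $\eta_{C_i}(D_i)-\eta_C(D)$ is then a subsum of a fixed absolutely convergent series, and each term of that series occurs for only finitely many $i$. This proves convergence, without using Theorem \ref{thm Bass}. By Theorem \ref{thm vanishing}, the series has only finitely many non-zero terms, which gives the second statement.
\end{proof}

In \cite{WXY1}, convergence to $\eta_C(D)$ was obtained for a sufficiently large spectral gap or under additional hypotheses on the group, and stabilization was obtained under the rational maximal Baum--Connes conjecture.

\begin{thebibliography}{99}

\bibitem{AAS} P. Antonini, S. Azzali, and G. Skandalis, \emph{The Baum--Connes conjecture localised at the unit element of a discrete group}, Compos. Math. 156 (2020).

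\bibitem{BDH} G. Baumslag, E. Dyer, and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).

\bibitem{BCM} A. J. Berrick, I. Chatterji, and G. Mislin, \emph{From acyclic groups to the Bass conjecture for amenable groups}, Math. Ann. 329 (2004).

\bibitem{CGT} J. Cheeger, M. Gromov, and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem{CWXY} X. Chen, J. Wang, Z. Xie, and G. Yu, \emph{Delocalized eta invariants, cyclic cohomology and higher rho invariants}, arXiv:1901.02378.

\bibitem{Gajer} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987).

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

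\bibitem{Guneysu} B. G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{GXY} H. Guo, Z. Xie, and G. Yu, \emph{Functoriality for higher rho invariants of elliptic operators}, arXiv:2005.01933.

\bibitem{HS} B. Hanke and T. Schick, \emph{The strong Novikov conjecture for low degree cohomology}, Geom. Dedicata 135 (2008).

\bibitem{HSU} H. Hess, R. Schrader, and D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977).

\bibitem{Higson} N. Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. 126 (1987).

\bibitem{HR} N. Higson and J. Roe, \emph{Mapping surgery to analysis III: exact sequences}, $K$-Theory 33 (2005).

\bibitem{HWW} P. Hochs, B.-L. Wang, and H. Wang, \emph{An equivariant Atiyah--Patodi--Singer index theorem for proper actions I: the index formula}, Int. Math. Res. Not. (2023).

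\bibitem{Kasparov} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{Lafforgue} V. Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002).

\bibitem{Lott} J. Lott, \emph{Delocalized $L^2$-invariants}, J. Funct. Anal. 169 (1999).

\bibitem{MWXYZ1} Q. Ma, J. Wang, Z. Xie, G. Yu, and B. Zhu, \emph{Gromov's simplicial volume vanishing conjecture for positive scalar curvature}, arXiv:2606.29135.

\bibitem{MWXYZ2} Q. Ma, J. Wang, Z. Xie, G. Yu, and B. Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.

\bibitem{MY} I. Mineyev and G. Yu, \emph{The Baum--Connes conjecture for hyperbolic groups}, Invent. Math. 149 (2002).

\bibitem{OAI1} OpenAI, \emph{The $\ell^1$-Bass conjecture for discrete groups}, preprint, October 5, 2026, github.com/openai/math.

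\bibitem{OAI2} OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes injectivity}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{PS1} P. Piazza and T. Schick, \emph{Bordism, rho-invariants and the Baum--Connes conjecture}, J. Noncommut. Geom. 1 (2007).

\bibitem{PS2} P. Piazza and T. Schick, \emph{Rho-classes, index theory and Stolz' positive scalar curvature sequence}, J. Topol. 7 (2014).

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem{WXY1} J. Wang, Z. Xie, and G. Yu, \emph{Approximations of delocalized eta invariants by their finite analogues}, arXiv:2003.03401.

\bibitem{WXY2} J. Wang, Z. Xie, and G. Yu, \emph{$l^1$-higher index, $l^1$-higher rho invariant and cyclic cohomology}, arXiv:2206.09913.

\bibitem{Weinberger} S. Weinberger, \emph{Homotopy invariance of $\eta$-invariants}, Proc. Nat. Acad. Sci. U.S.A. 85 (1988).

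\bibitem{WY} R. Willett and G. Yu, \emph{Higher index theory}, Cambridge University Press, 2020.

\bibitem{YX} Y. Xie, \emph{What the machine invented: mining new mathematical instruments from OpenAI's October 2026 release of AI-generated mathematics}, arXiv:2610.17090.

\bibitem{XY} Z. Xie and G. Yu, \emph{Positive scalar curvature, higher rho invariants and localization algebras}, Adv. Math. 262 (2014).

\end{thebibliography}

\end{document}
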